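\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\g}{{\sf g}}
\newcommand{\h}{{\sf h}}
\newcommand{\e}{{\sf e}}

\begin{document}
\title[Fulton's Conjecture for Simple Lie Groups]{Fulton's Conjecture for Simple Lie Groups via Preprojective Algebras}
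\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected simple Lie group, and let $m$ be the largest coefficient of its highest root.
We prove that a tensor multiplicity of $G$ which equals one at a triple of dominant weights, and at $m$ times that triple, equals one at every multiple.
In type $A$ we have $m=1$, and this is Fulton's conjecture, proved by Knutson, Tao and Woodward.
In the other classical types $m=2$, and in all types $m\leq 6$.
The number $m$ cannot be lowered for any classical group or for $G_2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A basic question about tensor products is to decide when a multiplicity stays equal to one under dilation.
Let $G$ be a simply connected simple complex Lie group, and let $L=(\lambda,\mu,\nu)$ be a triple of dominant weights.
We write $c(L)$ for the multiplicity of $V_G(\nu)$ in $V_G(\lambda)\otimes V_G(\mu)$.
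We call $L$ \emph{rigid} if $c(NL)=1$ for all $N\geq 1$.

For $G$ of type $A$, Fulton conjectured that $c(L)=1$ already implies rigidity.
Knutson, Tao and Woodward proved this with honeycombs \cite{KTW}.
Other proofs were found by Belkale \cite{Be}, Derksen and Weyman \cite{DW}, and Ressayre \cite{R}.

Outside type $A$ the statement is false, even in the stable range of the classical groups (see \cite[Section 10]{Ku1} and \cite{GOY}).
Belkale, Kumar and Ressayre \cite{BKR} proved rigidity for certain triples that come from Schubert calculus.
For an arbitrary triple one can interpolate the quasi-polynomial $N\mapsto c(NL)$, but the number of values needed then grows with the rank.
We know of no earlier criterion that applies to all triples and uses a bounded number of dilations.

The goal of this paper is to give such a criterion, and only one extra dilation is needed.
The coefficients of the highest root of $G$ in the basis of simple roots are called the \emph{marks}.
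Let $m$ be the largest mark:
\[
\begin{array}{c|ccccc}
G & A_n & B_n,\ C_n,\ D_n & G_2,\ E_6 & F_4,\ E_7 & E_8\\ \hline
m & 1 & 2 & 3 & 4 & 6
\end{array}
\]
Here is the main result.

\begin{theorem}[Theorem \ref{T:main}] \label{T:intro}
If $c(L)=c(mL)=1$, then $c(NL)=1$ for all $N\geq 1$.
\end{theorem}

\noindent Multiplicities are multiplicative over simple factors.
So for every semisimple group, $c(L)=c(6L)=1$ implies that $L$ is rigid.

To explain the proof, suppose first that $G$ is simply-laced.
Then $c(L)$ counts the irreducible components of a variety $\Lambda(L)$ of modules over the preprojective algebra.
Each maximal rigid module $T$ gives a torus chart, in which these components are distinguished by their \emph{$\g$-vectors}.
A module in $\Lambda(L)$ with self-extensions produces two different $\g$-vectors in $\Lambda(2L)$.
So $c(L)=c(2L)=1$ forces $\Lambda(L)$ to contain a rigid module $M$, and we choose the chart so that $T$ contains $M$.

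It remains to exclude new components in high degrees.
This is the purpose of Part \ref{P:I}, whose main result is the following.

\begin{theorem}[Theorem \ref{T:extremal}] \label{T:intro2}
In every chart, the highest normalized $\g$-vector along the ray through $L$ is attained in a degree $d$ that divides a mark.
\end{theorem}

\noindent Invariant theory shows that the highest $\g$-vector is attained in all large multiples of such a $d$, and a Frobenius splitting brings it down to $d$.
We apply this to $T$ and to its dual.
The two resulting inequalities, together with Crawley-Boevey's formula for $\Ext^1$, leave room only for the direct sums of copies of $M$.
The non-simply laced groups are treated at the same time, by carrying a diagram automorphism through the argument.

\subsection{The Bound}
The number $m$ is best possible for all classical groups and for $G_2$ (Section \ref{ss:sharp}).
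We do not know whether it is best possible for $F_4$, $E_6$, $E_7$ and $E_8$.
Our argument needs the dilation $2$, so in type $A$ we quote \cite{KTW}.

\subsection{Relation to Earlier Work}
Fei \cite{F} restricted tensor invariants to a maximal unipotent subgroup and parametrized bases of them by $\g$-vectors.
We use this technique, with the dual semicanonical basis \cite{L,GLS1}.
Our charts need not be reachable by mutations from a standard seed, so we prove directly what we need about them.
Lemmas \ref{L:Laurent}--\ref{L:drop} adapt known properties of cluster characters and indices \cite{Pa,DK,FK,Pl,GLS5}.

Theorem \ref{T:intro2} is modelled on the integrality of the largest lift of Knutson and Tao \cite{KT}.
The marks appear in the same role in the saturation theorem of Kapovich and Millson \cite{KM} and in Kumar's work on descent of line bundles \cite{Ku2}.
The splitting attached to a cluster torus was studied by Benito, Muller, Rajchgot and Smith \cite{BMRS}.
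The passage to non-simply laced groups rests on the twining formula of Hong and Shen \cite{HS}.

\subsection*{Outline of the Paper}
In Section \ref{S:pre} we express $c(L)$ in terms of preprojective modules.
In Section \ref{S:chart} we study the chart of a maximal rigid module.
We prove Theorem \ref{T:intro2} in Section \ref{S:ext} and Theorem \ref{T:intro} in Section \ref{S:main}.
Section \ref{S:epi} contains a consequence and the examples.

\subsection*{Notations and Conventions}
The base field is $\mb{C}$, except in Section \ref{ss:Frob}.
Modules are finite-dimensional, and vectors are row vectors.
We put $[X,Y]=\dim\Hom(X,Y)$ and $[X,Y]^1=\dim\Ext^1(X,Y)$.
The root system of $G$ is $\Phi$, and its root lattice is $Q$.
We always assume that $L\neq 0$ and that $\beta:=\lambda+\mu-\nu$ lies in $Q$.

\part{Extremal $\g$-vectors} \label{P:I}

\section{Tensor Multiplicities and Preprojective Algebras} \label{S:pre}

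\subsection{Folding} \label{ss:fold}
If $G$ is simply-laced, we put $\tG=G$ and $\sigma=1$.
If $G$ has type $B_n$, $C_n$, $F_4$ or $G_2$, we let $\tG$ be simply connected of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$.
In these cases $\sigma$ is the pinned automorphism of $\tG$ of order $2,2,2$ or $3$.
Let $H$ and $U$ be the maximal torus and the maximal unipotent subgroup of the pinning.
Let $x_i(t)$, $i\in I$, be the simple root subgroups.

We recall some standard facts.
The weights of $G$ are the $\sigma$-fixed weights of $\tG$, and $Q$ is the $\sigma$-fixed part of the root lattice of $\tG$.
The roots of $G$ are the sums $\alpha_O=\sum_{\alpha\in O}\alpha$ over the $\sigma$-orbits $O$ of roots of $\tG$.
The automorphism $\sigma$ is trivial on the root space of each $\sigma$-fixed root.

We write $V(\lambda)$ for the irreducible $\tG$-module, and $\lambda_i$ for the value of $\lambda$ on the $i$-th simple coroot of $\tG$.
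If $\lambda$ is $\sigma$-fixed, then $\sigma$ acts on $V(\lambda)$ fixing a highest weight vector.
It then fixes every extremal vector of $\sigma$-fixed weight, because $\sigma$-fixed elements of the Weyl group have $\sigma$-fixed lifts.
The twining formula \cite[Theorem 1.1]{HS} says that
\begin{equation} \label{eq:twine}
c(L)=\tr\big(\sigma\mid (V(\lambda)\otimes V(\mu)\otimes V(\nu)^*)^{\tG}\big).
\end{equation}

\subsection{Preprojective Modules}
Let $\Pi$ be the preprojective algebra of the Dynkin diagram of $\tG$, defined using a $\sigma$-stable orientation.
Its simple modules are $S_i$, $i\in I$, and dimension vectors are viewed in the root lattice of $\tG$.
The algebra $\Pi$ is self-injective, and $\dv\Pi$ is the sum of the positive roots.
Vector space duality gives a duality $D$ on $\Pi$-modules which commutes with $\sigma$.

Let $\Lambda_\gamma$ be the variety of modules of dimension vector $\gamma$.
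A module $X$ is \emph{rigid} if $[X,X]^1=0$.
Its orbit is then open, so its orbit closure is an irreducible component of $\Lambda_{\dv X}$.
We use the following published results.

\begin{enumerate}
\item[(P1)] \cite{CB,GLS3} There is a functorial isomorphism $\Ext^1(X,Y)\cong\Ext^1(Y,X)^*$, and
$[X,Y]+[Y,X]=(\dv X,\dv Y)+[X,Y]^1$.

\item[(P2)] \cite{GLS2} A basic maximal rigid module $T=T_1\oplus\cdots\oplus T_n$ has $n=\dim U$ indecomposable summands, including all the indecomposable projectives.
If $[T,X]^1=0$, then $X\in\add T$. The algebra $\End(T)$ has finite global dimension.
Each non-projective $T_k$ can be replaced by a unique $T_k'\not\cong T_k$ to give another basic maximal rigid module.
We have $[T_k,T_k']^1=1$, and both non-split extensions have middle terms in $\add(T/T_k)$.

\item[(P3)] \cite{GLS4} Each orientation of the diagram determines a maximal rigid module.
In particular, there is a $\sigma$-stable one.

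\item[(P4)] \cite{L,GLS1} Each module $X$ has a function $\varphi_X\in\mb{Q}[U]$ of weight $\dv X$, and $\varphi_{X\oplus Y}=\varphi_X\varphi_Y$.
The coefficient of $t_1^{a_1}\cdots t_l^{a_l}$ in $\varphi_X(x_{i_1}(t_1)\cdots x_{i_l}(t_l))$ is the Euler characteristic of the variety of chains $0=X_0\subseteq\cdots\subseteq X_l=X$ with $X_j/X_{j-1}\cong S_{i_j}^{a_j}$.
On a dense open subset of a component $Z$ of $\Lambda_\gamma$, the function $\varphi_X$ takes a constant value $\rho_Z$.
The $\rho_Z$ form the dual semicanonical basis of $\mb{C}[U]$.

\item[(P5)] \cite[Theorem 1]{GLS3} We have
\[
[X,Y]^1\,\varphi_X\varphi_Y=\int_{\mb{P}\Ext^1(X,Y)}\varphi_E\;+\int_{\mb{P}\Ext^1(Y,X)}\varphi_E,
\]
where $E$ is the middle term and the integrals are with respect to the Euler characteristic.
\end{enumerate}

Let $\deg_i^l f$ and $\deg_i^r f$ be the degrees in $t$ of $f(x_i(t)u)$ and $f(ux_i(t))$.
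In (P4) we may take $X_1$ to be the full $S_i$-isotypic part of the socle, and dually for the top.
Induction on $\dim X$ then shows that $\varphi_X\neq 0$ and
\begin{equation} \label{eq:deg}
\deg_i^l\varphi_X=[S_i,X],\qquad \deg_i^r\varphi_X=[X,S_i].
\end{equation}

\subsection{The Ring of Invariants}
Let $\mb{C}[U]_\beta$ be the weight space for conjugation by $H$. We define
\begin{align*}
A(L)&=\{f\in\mb{C}[U]_\beta\mid \deg_i^l f\leq\lambda_i,\ \deg_i^r f\leq\mu_i\text{ for all }i\},\\
\Lambda(L)&=\{X\in\Lambda_\beta\mid [S_i,X]\leq\lambda_i,\ [X,S_i]\leq\mu_i\text{ for all }i\}.
\end{align*}
The set $\Lambda(L)$ is open in $\Lambda_\beta$, and we identify its components with their closures.
An extension of a module in $\Lambda(L)$ by a module in $\Lambda(L')$ lies in $\Lambda(L+L')$.

Let $\mc{X}\subseteq V(\lambda)^*\otimes V(\mu)^*\otimes V(\nu)$ be the cone of tensors $y_1\otimes y_2\otimes y_3$ in which each $y_j$ spans a line fixed by some Borel subgroup, together with $0$.
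Its coordinate ring is $\bigoplus_N V(N\lambda)\otimes V(N\mu)\otimes V(N\nu)^*$.

\begin{proposition} \label{P:ring}
The graded ring $R=\bigoplus_{N\geq0}A(NL)$ is $\sigma$-equivariantly isomorphic to $\mb{C}[\mc{X}]^{\tG}$.
The $\rho_Z$, for $Z$ a component of $\Lambda(L)$, form a basis of $A(L)$.
The number of $\sigma$-stable components of $\Lambda(L)$ is $c(L)$.
\end{proposition}

\begin{proof}
Let $v_\lambda^-\in V(\lambda)^*$ and $v_\mu^-\in V(\mu)^*$ be lowest weight vectors, and let $v_\nu^+\in V(\nu)$ be a highest weight vector.
Send an invariant $F$ to the function $u\mapsto F(v_\lambda^-\otimes uv_\mu^-\otimes v_\nu^+)$.
This map is multiplicative and $\sigma$-equivariant.
It is an isomorphism onto $A(NL)$ in degree $N$, by the description of multiplicity spaces in \cite{PRV}.

The space $A(L)$ is the annihilator of the sum of the one-sided ideals of the enveloping algebra of $\operatorname{Lie}U$ generated by $e_i^{\lambda_i+1}$ and by $e_i^{\mu_i+1}$, on the respective sides.
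Each such ideal is spanned by semicanonical basis elements \cite[Section 3]{L}.
So $A(L)$ is spanned by the $\rho_Z$ that it contains, and \eqref{eq:deg} tells us which these are.
Finally $\sigma\rho_Z=\rho_{\sigma Z}$, so the last claim follows from \eqref{eq:twine}.
\end{proof}

\section{Charts of Maximal Rigid Modules} \label{S:chart}

\subsection{$\g$-vectors}
We fix a basic maximal rigid module $T=T_1\oplus\cdots\oplus T_n$ and put $z_k=\varphi_{T_k}$.
Let $\h(X)=([T_k,X])_k\in\mb{Z}^n$.
Let $C$ be the matrix with rows $\h(T_k)$.
It is the Cartan matrix of $\End(T)$, so it is invertible over $\mb{Z}$ by (P2).

\begin{definition}
The \emph{$\g$-vector} of $X$ is $\g(X)=\h(X)C^{-1}$.
For a component $Z$, we let $\g(Z)$ be the $\g$-vector of a general module in $Z$.
We write $a\prec b$ if $(b-a)C$ is nonzero with non-negative entries.
A Laurent polynomial is \emph{pointed at $b$} if it has the form $z^b+\sum_{a\prec b}c_az^a$.
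\end{definition}

Note that $\g(T_k)$ is the unit vector $\e_k$.
A right $\add T$-approximation of $X$ is surjective, and its kernel has no extensions with $T$.
So there is an exact sequence
\begin{equation} \label{eq:res}
0\to T''\to T'\xrightarrow{\ \pi\ } X\to 0,\qquad T',T''\in\add T.
\end{equation}
Any sequence of this form remains exact under $\Hom(T,-)$, so $\g(X)=\g(T')-\g(T'')$.

\begin{lemma} \label{L:Laurent}
The $z_k$ are algebraically independent.
Each $\varphi_X$ is a Laurent polynomial in them, with rational coefficients, pointed at $\g(X)$.
\end{lemma}

\begin{proof}
We find such an expression by induction on $[T,X]^1$.
If $[T,X]^1=0$, then $X\in\add T$ and $\varphi_X=z^{\g(X)}$.
Otherwise choose $k$ with $e:=[T_k,X]^1>0$, and apply (P5) to $X$ and $T_k$.

Consider a non-split sequence $0\to X\to E\to T_k\to 0$.
The connecting map $\Hom(T,T_k)\to\Ext^1(T,X)$ is nonzero, and $[T,T_k]^1=0$.
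Hence $[T,E]^1<[T,X]^1$ and $\g(E)\prec\g(X)+\e_k$.

Consider a non-split sequence $0\to T_k\to E\to X\to 0$.
Applying $\Hom(-,T)$ and (P1), we get $[T,E]^1<[T,X]^1$ again.
This sequence remains exact under $\Hom(T,-)$, so $\g(E)=\g(X)+\e_k$.

The second family is a projective space of Euler characteristic $e$.
By induction, $\varphi_Xz_k$ is therefore pointed at $\g(X)+\e_k$.
Since the $\varphi_X$ span $\mb{C}[U]$, the $n$ elements $z_k$ generate the field $\mb{C}(U)$.
So they are algebraically independent.
\end{proof}

\begin{lemma} \label{L:distinct}
Distinct components of $\Lambda_\gamma$ have distinct $\g$-vectors.
Non-isomorphic rigid modules have distinct $\g$-vectors.
\end{lemma}

\begin{proof}
Suppose that $\g(X)=\g(Y)$.
After adding trivial summands to \eqref{eq:res}, both modules are cokernels of injective maps $T''\to T'$ for the same $T'$ and $T''$.
The injective maps form an irreducible variety.
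So the modules isomorphic to their cokernels form an irreducible set, and $X,Y$ lie in a common component.
If $X$ and $Y$ are general in $Z$ and $Z'$, this forces $Z=Z'$.
The second statement follows because rigid modules have open orbits.
\end{proof}

For $w\in\mb{R}_{>0}^n$ we put $\ell_w(a)=(aC)\cdot w$, so that $\ell_w(\g(X))=\h(X)\cdot w$.
Let $\deg_wf$ be the largest value of $\ell_w$ on the exponents of a Laurent polynomial $f\neq0$.
It is additive on products.

\begin{corollary} \label{C:lead}
\begin{enumerate}
\item We have $\deg_w\sum_Z c_Z\rho_Z=\max\{\ell_w(\g(Z))\mid c_Z\neq0\}$.
\item If $f\in A(L)$ is pointed at $b$, then $b=\g(Z)$ for a component $Z$ of $\Lambda(L)$.
\item If $T$ is $\sigma$-stable, then $c(L)$ is the number of $\sigma$-fixed vectors in the set $\{\g(X)\mid X\in\Lambda(L)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Z$ attain the maximum in (1).
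By Lemmas \ref{L:Laurent} and \ref{L:distinct}, the monomial $z^{\g(Z)}$ occurs in no other term of the sum, so it does not cancel.
This proves (1) and (2).
By (2), the set in (3) is the set of $\g$-vectors of components of $\Lambda(L)$.
By Lemma \ref{L:distinct}, a component is $\sigma$-stable exactly when its $\g$-vector is $\sigma$-fixed.
Now apply Proposition \ref{P:ring}.
\end{proof}

\subsection{Extensions and Completions}

\begin{lemma} \label{L:drop}
If $X$ is not rigid, then there is an exact sequence $0\to X\to E\to X\to0$ with $\g(E)\prec 2\g(X)$.
\end{lemma}

\begin{proof}
Suppose not. Then every self-extension of $X$ remains exact under $\Hom(T,-)$.
With $\pi$ as in \eqref{eq:res}, the pullback $\pi^*:\Ext^1(X,X)\to\Ext^1(T',X)$ is therefore zero.
By (P1), its dual $\pi_*:\Ext^1(X,T')\to\Ext^1(X,X)$ is zero as well.

Let $\eta\in\Ext^1(X,X)$.
Since $\pi^*\eta=0$, the class $\eta$ is the pushout of \eqref{eq:res} along some map $T''\to X$.
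This map factors through the approximation $\pi$.
So $\eta$ lies in the image of $\pi_*$, and $\eta=0$. Thus $X$ is rigid.
\end{proof}

\begin{lemma} \label{L:complete}
Every $\sigma$-stable rigid module $M$ lies in $\add T$ for some $\sigma$-stable basic maximal rigid module $T$.
\end{lemma}

\begin{proof}
We use Bongartz completion, as in \cite{GLS2}.
We may assume that $\Pi$ is a summand of $M$.
Let $T^0$ be a $\sigma$-stable basic maximal rigid module, which exists by (P3).
Take a minimal right $\add M$-approximation, and form the exact sequence
\[0\to Y\to M'\to T^0\to 0.\]
By uniqueness of minimal approximations, $Y$ is $\sigma$-stable.
The approximation property gives $[M,Y]^1=0$, and hence $[Y,M]^1=0$.
Any map $Y\to T^0$ extends to $M'$ because $T^0$ is rigid, and the extension factors through the approximation.
So $\Hom(Y,M')\to\Hom(Y,T^0)$ is onto, and $[Y,Y]^1=0$.

Choose a basic maximal rigid $T$ with $M\oplus Y\in\add T$.
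The $\g$-vectors of the $n$ summands of $T^0$ are supported on the summands of $M\oplus Y$.
They are linearly independent, by Lemma \ref{L:distinct} applied to the modules in $\add T^0$.
So every $T_k$ is a summand of $M\oplus Y$, and $T$ is $\sigma$-stable.
\end{proof}

\subsection{The Volume Form}
Let $du$ be an invariant volume form on $U$, and put $\Delta=\varphi_\Pi$.
Each simple module occurs once in the socle of $\Pi$ and once in its top.
So $\deg_i^l\Delta=\deg_i^r\Delta=1$ for all $i$.

\begin{lemma} \label{L:volume}
The form $\omega=\dlog z_1\wedge\cdots\wedge\dlog z_n$ is a nonzero constant multiple of $du/\Delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Laurent}, the open set $\{z_1\cdots z_n\neq0\}$ of $U$ is the torus $\Spec\mb{C}[z^{\pm1}]$.
Neither $du$ nor $\omega$ vanishes on it.
So $du/\omega$ is a constant times a monomial $z^a$.

Let $T_k$ be non-projective, and put $z_k'=\varphi_{T_k'}$.
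By (P2) and (P5), $z_kz_k'$ is a sum $P$ of two monomials in the other variables.
These two monomials are distinct, because $z_k'$ is pointed.
Replacing $z_k$ by $z_k'$ changes $\omega$ only by a sign.
So $z^a$ is also a monomial in the new chart, and since $z_k=P/z_k'$ this forces $a_k=0$.

Now let $T_k$ be projective, with socle $S_i$.
By \eqref{eq:deg}, the degree of $z^a$ along the lines $t\mapsto x_i(t)u$ is $a_k$.
Write $U$ as the product of the root subgroup $x_i$ and a complementary subgroup $U'$, so that $du=dt\wedge du'$.
Then $\omega$ has a pole of order $2-a_k$ along $t=\infty$.
A wedge product of logarithmic differentials has at most simple poles, so $a_k\geq1$.

Finally $\omega$ has weight zero, while $du$ has weight $\dv\Pi$.
Hence $\sum_ka_k\dv T_k=\dv\Pi$, and $a_k=1$ for every projective $T_k$.
\end{proof}

\section{The Degree of an Extremal $\g$-vector} \label{S:ext}

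\subsection{Stabilizers}

\begin{lemma} \label{L:stab}
Let $y\in\mc{X}$ be a point at which some homogeneous invariant of positive degree is nonzero.
Suppose that $g\sigma y=\zeta y$ for some $g\in\tG$ and some root of unity $\zeta$.
Then the order of $\zeta$ divides a mark of $G$.
\end{lemma}

\begin{proof}
We may replace $g\sigma$ by its semisimple part in $\tG\rtimes\langle\sigma\rangle$.
A semisimple element normalizes a Borel subgroup and a maximal torus in it \cite[Theorem 7.5]{St}.
So after conjugation it has the form $s\sigma$ with $s\in H^\sigma$.
Put $\Phi_s=\{\alpha\in\Phi\mid\alpha(s)=1\}$.

Write $y=y_1\otimes y_2\otimes y_3$.
By the Bruhat decomposition, $y_j=u_jv_j$ for an extremal vector $v_j$ of some weight $\gamma_j$.
Here $u_j$ is a unique element of the subgroup of $U$ generated by the root subgroups that move the line of $v_j$.
The element $s\sigma$ fixes the line of $y_j$.
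By uniqueness, $\gamma_j$ is $\sigma$-fixed and $u_j$ commutes with $s\sigma$.
Since $\sigma v_j=v_j$, we get
\[\zeta=\gamma(s),\qquad\text{where }\gamma=\gamma_1+\gamma_2+\gamma_3.\]
The weight $\gamma$ is $\sigma$-fixed and congruent to $-\beta$ modulo the roots of $\tG$. So $\gamma\in Q$.

Let $O$ be a $\sigma$-orbit of roots.
On the sum of the corresponding root spaces, $(s\sigma)^{|O|}$ acts by the scalar $\alpha_O(s)$.
Hence $\log u_j$ involves only orbits with $\alpha_O\in\Phi_s$.
Let $S$ be the identity component of the common kernel of $\Phi_s$ in $H^\sigma$.
On $H^\sigma$ we have $\alpha_O=|O|\alpha$ for $\alpha\in O$, so $S$ commutes with each $u_j$.
Thus $S$ acts on $y$ by the character $\gamma$.
Since a homogeneous invariant of positive degree is nonzero at $y$, this character is trivial on $S$.
So $\gamma$ lies in the rational span of $\Phi_s$.

By the theory of Borel and de Siebenthal (see \cite{So}), $\Phi_s$ is conjugate to the subsystem generated by a proper subset $J$ of the extended Dynkin diagram of $\Phi$.
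Let $m_i$ be the marks, with $m_0=1$ at the extending node.
Then $Q/\mb{Z}J$ is the quotient of the free abelian group on the nodes outside $J$ by the single relation $(m_i)_{i\notin J}$.
Its torsion subgroup has order $e=\gcd(m_i\mid i\notin J)$.
So $e\gamma\in\mb{Z}\Phi_s$, and $\zeta^e=1$.
\end{proof}

We will produce such elements $g\sigma$ from the following standard fact.

\begin{lemma} \label{L:Molien}
Let $B$ be a finitely generated graded algebra with $B_0=\mb{C}$, and let $\theta$ be a graded automorphism of finite order.
If $\sum_N\tr(\theta\mid B_N)t^N$ has a pole at $t=1$, then $\theta$ fixes a point of $\Spec B$ other than the vertex.
\end{lemma}

\begin{proof}
Choose homogeneous generators that are eigenvectors of $\theta$.
Let $f_1,\dots,f_l$ be those whose eigenvalues $\theta_j$ differ from $1$.
Their common zero set is the fixed locus.
If it is only the vertex, then $B$ is a finite module over the polynomial ring on the $f_j$.
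An equivariant free resolution then writes the series as a polynomial divided by $\prod_j(1-\theta_jt^{\deg f_j})$.
This has no pole at $t=1$.
\end{proof}

\subsection{Frobenius Splitting} \label{ss:Frob}

\begin{lemma} \label{L:Frob}
Let $v\in\mb{Z}^n$ and $N\geq1$.
Suppose that there are $X\in\Lambda(NL)$ and $X'\in\Lambda((N+1)L)$ with $\g(X)=Nv$ and $\g(X')=(N+1)v$.
Then $v=\g(Z)$ for some component $Z$ of $\Lambda(L)$.
\end{lemma}

\begin{proof}
For every sufficiently large prime $p$, the following statements hold after reduction modulo $p$.
Each involves only finitely many rational numbers.
\begin{enumerate}
\item The open set $\{z_1\cdots z_n\neq0\}$ is the torus with coordinates $z$, and Lemma \ref{L:volume} holds.
\item The functions $\varphi_X$, $\varphi_{X'}$ and the basis elements $\rho_Z$ of $A(L)$ are defined over $\mb{F}_p$, and are pointed at the same vectors as before.
\item These $\rho_Z$ span the subspace of $\mb{F}_p[U]_\beta$ cut out by the degree bounds that define $A(L)$.
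\end{enumerate}
Take such a $p$, large enough that $p=aN+b(N+1)$ with $a,b\geq0$.
Let $F=\varphi_X^a\varphi_{X'}^b\in\mb{F}_p[U]$.
It has weight $p\beta$, it is pointed at $pv$, and it satisfies $\deg_i^lF\leq p\lambda_i$ and $\deg_i^rF\leq p\mu_i$.

Let $\mc{C}$ be the Cartier operator on rational top forms \cite[Section 1.3]{BK}.
It does not depend on coordinates, and $\mc{C}(f^p\eta)=f\mc{C}(\eta)$.
In any system of coordinates $q$, it sends $q^c\dlog q$ to $q^{c/p}\dlog q$ if $p$ divides the vector $c$, and to zero otherwise.
Put $f=\mc{C}(F\omega)/\omega$.
Computing in the coordinates $z$, we see that $f$ has weight $\beta$ and is pointed at $v$.

On the other hand, Lemma \ref{L:volume} gives
\[f=\mc{C}(F\Delta^{p-1}du)/du.\]
Choose affine coordinates on $U$ adapted to the decomposition $(t,u')\mapsto x_i(t)u'$.
In these coordinates, $\mc{C}$ keeps only the monomials whose exponents $c$ are all congruent to $-1$ modulo $p$, and it replaces each $c$ by $(c+1)/p-1$.
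So $f$ is regular on $U$.
Since $\deg_i^l(F\Delta^{p-1})\leq p\lambda_i+p-1$, we also get $\deg_i^lf\leq\lambda_i$.
In the same way $\deg_i^rf\leq\mu_i$.

By (3), $f$ is a combination of the $\rho_Z$.
By (2), the proof of Corollary \ref{C:lead}(2) applies, and $v=\g(Z)$ for one of them.
\end{proof}

\subsection{The Extremal Degree}
Suppose that $T$ is $\sigma$-stable, so that $\sigma$ permutes the coordinates of $\mb{Z}^n$ and commutes with $C$.
We call $w\in\mb{R}^n_{>0}$ \emph{generic} if it is $\sigma$-fixed and its values on the distinct $\sigma$-orbits are linearly independent over $\mb{Q}$.
In this case $\ell_w$ is $\sigma$-invariant, and it is injective on $\sigma$-fixed rational vectors.

\begin{theorem} \label{T:extremal}
Let $T$ be $\sigma$-stable and let $w$ be generic.
Suppose that $\Lambda(NL)$ is nonempty for some $N\geq1$.
Then there are a divisor $d$ of a mark of $G$ and a $\sigma$-stable component $Z$ of $\Lambda(dL)$ such that
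\[\frac{\ell_w(\g(X))}{N}\leq\frac{\ell_w(\g(Z))}{d}\qquad\text{for all $N\geq1$ and $X\in\Lambda(NL)$.}\]
\end{theorem}

\begin{proof}
The ring $R$ is finitely generated by Proposition \ref{P:ring}.
So the ratio $\deg_w(f)/N$, for $0\neq f\in A(NL)$ and $N\geq1$, attains a maximum $\kappa$ at one of the generators.
By Corollary \ref{C:lead}, $\kappa$ is also the maximum of $\ell_w(\g(X))/N$.

Let $X\in\Lambda(NL)$ attain $\kappa$.
The direct sum of its $\sigma$-translates also attains $\kappa$, and has a $\sigma$-fixed $\g$-vector.
So there is a $\sigma$-fixed rational vector $v$ with $\ell_w(v)=\kappa$. It is unique because $w$ is generic.
Put
\[\Sigma=\{N\geq1\mid \g(X)=Nv\text{ for some }X\in\Lambda(NL)\}.\]
This set is nonempty, and it is closed under addition.
Let $d$ be its greatest common divisor.
Then $\Sigma$ contains all large multiples of $d$, so $dv\in\mb{Z}^n$.
By Lemma \ref{L:Frob} applied to $dL$ and $dv$, some component $Z$ of $\Lambda(dL)$ has $\g(Z)=dv$.
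It is $\sigma$-stable by Lemma \ref{L:distinct}.

It remains to show that $d$ divides a mark.
The elements $f\in A(NL)$ with $\deg_wf<\kappa N$ span a $\sigma$-stable ideal of $R$. Let $B$ be the quotient.
By Corollary \ref{C:lead}(1), $B_N$ has a basis indexed by the components $Z'$ of $\Lambda(NL)$ with $\ell_w(\g(Z'))=\kappa N$.
The automorphism $\sigma$ permutes this basis, and it fixes $Z'$ exactly when $\g(Z')=Nv$.
So for $N\geq 1$ the trace of $\sigma$ on $B_N$ is $1$ if $N\in\Sigma$, and $0$ otherwise.

Let $\zeta$ be a primitive $d$-th root of unity, and let $\theta$ act on $B_N$ as $\zeta^N\sigma$.
Its trace series is $1+\sum_{N\in\Sigma}t^N$, which has a pole at $t=1$.
By Lemma \ref{L:Molien}, $\theta$ fixes a point of $\Spec B\subseteq\mc{X}/\!\!/\tG$ other than the vertex.
Let $y$ lie in the closed orbit over this point.
Every invariant takes the same value at $y$ and at $\zeta\sigma^{-1}y$.
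Both points have closed orbits, so they lie in the same orbit.
Hence $g\sigma y=\zeta y$ for some $g\in\tG$, and Lemma \ref{L:stab} finishes the proof.
\end{proof}

\part{Rigidity}

\section{Proof of the Main Theorem} \label{S:main}

The tensor invariants of $G$ along the ray through $L$ form a graded domain.
So if $c(L)\neq0$, then $c(NL)$ is a non-decreasing function of $N$.

\begin{proposition} \label{P:rigid}
If $c(L)=c(2L)=1$, then $\Lambda(L)$ contains a $\sigma$-stable rigid module.
\end{proposition}

\begin{proof}
Fix a $\sigma$-stable $T$, and let $Z$ be the $\sigma$-stable component of $\Lambda(L)$.
Choose a $\sigma$-stable dense open subset $Z^\circ\subseteq Z\cap\Lambda(L)$ on which $\g(X)$ and $[X,X]^1$ are constant.
We also arrange that the cocycles defining self-extensions of $X$ form a vector bundle $\mc{E}$ over $Z^\circ$.

The variety $\mc{E}$ is irreducible, and $\sigma$ acts on it.
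So the middle term at a general point of $\mc{E}$ is a module $E\in\Lambda(2L)$ whose $\g$-vector is $\sigma$-fixed.
By semicontinuity, $\h(E)$ is coordinatewise the smallest value of $\h$ on this family.

Suppose that the modules $X\in Z^\circ$ are not rigid.
Then Lemma \ref{L:drop} gives $\g(E)\prec2\g(Z)$.
So $\g(E)$ and $\g(X\oplus X)$ are two different $\sigma$-fixed $\g$-vectors in $\Lambda(2L)$.
By Corollary \ref{C:lead}(3) we get $c(2L)\geq2$, a contradiction.

Thus $Z$ contains a rigid module $M\in\Lambda(L)$.
Its orbit is the unique dense orbit of $Z$, so $\sigma M\cong M$.
\end{proof}

\begin{theorem} \label{T:main}
If $c(L)=c(mL)=1$, then $c(NL)=1$ for all $N\geq1$.
\end{theorem}

\begin{proof}
In type $A$ this is the theorem of Knutson, Tao and Woodward \cite{KTW}.
So we assume that $m\geq2$.
By monotonicity, $c(dL)=1$ for $1\leq d\leq m$.

By Proposition \ref{P:rigid}, there is a $\sigma$-stable rigid module $M\in\Lambda(L)$.
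By Lemma \ref{L:complete}, we may choose a $\sigma$-stable $T$ with $M\in\add T$.
Fix a generic $w$.

Let $d$ and $Z$ be as in Theorem \ref{T:extremal}.
Since $d\leq m$, the variety $\Lambda(dL)$ has only one $\sigma$-stable component.
The orbit closure of the rigid module $M^{\oplus d}$ is such a component, so it equals $Z$.
Hence for every $N\geq1$ and every $X\in\Lambda(NL)$,
\begin{equation} \label{eq:upper}
\sum_kw_k[T_k,X]\leq N\sum_kw_k[T_k,M].
\end{equation}

The duality $D$ maps $\Lambda(NL)$ onto $\Lambda(N\mu,N\lambda,N\nu)$, and exchanging $\lambda$ with $\mu$ does not change $c$.
So the same argument applies to $DM$ and $DT$, and gives
\begin{equation} \label{eq:lower}
\sum_kw_k[X,T_k]\leq N\sum_kw_k[M,T_k].
\end{equation}
On the other hand, $[T_k,M]^1=0$ and $\dv X=N\dv M$. So (P1) gives
\[[T_k,X]+[X,T_k]=N\big([T_k,M]+[M,T_k]\big)+[T_k,X]^1.\]
As all $w_k$ are positive, \eqref{eq:upper} and \eqref{eq:lower} must both be equalities.

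In particular, $\ell_w(\g(X))=\ell_w(N\g(M))$.
If $\g(X)$ is $\sigma$-fixed, then $\g(X)=N\g(M)$ because $w$ is generic.
By Corollary \ref{C:lead}(3), we conclude that $c(NL)=1$.
\end{proof}

\section{Epilogue} \label{S:epi}

\subsection{Triples with Multiplicity Zero}
The hypothesis $c(L)\neq0$ can be dropped at the cost of a larger bound.

\begin{corollary}
Let $\lambda+\mu-\nu\in Q$.
If $c(NL)\leq1$ for $1\leq N\leq m^2$, then $c(NL)\leq1$ for all $N\geq1$.
\end{corollary}

\begin{proof}
We may assume that $c(NL)\neq0$ for some $N\geq 1$.
By Theorem \ref{T:extremal} and Proposition \ref{P:ring}, we have $c(dL)\neq0$ for some $d\leq m$.
Then $c(dL)=c(mdL)=1$, so $dL$ is rigid by Theorem \ref{T:main}.
Since the invariants form a domain, $c(NL)\leq c(NdL)=1$ for every $N$.
\end{proof}

\begin{remark}
For $G=\operatorname{Spin}(2n)$, the saturation theorem of \cite{O} says that $c(2L)\neq0$ implies $c(L)\neq0$ when $\lambda+\mu-\nu\in Q$.
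So for these groups such a triple is rigid if and only if $c(2L)=1$.
\end{remark}

\subsection{Sharpness of the Bound} \label{ss:sharp}
In each example below, $c(NL)=1$ for $1\leq N<m$, while $c(mL)\geq2$.

\begin{example}[$B_n$ and $C_n$, $n\geq2$]
First let $G=\operatorname{Spin}(5)$.
Let $\varpi$ be the highest weight of the $5$-dimensional representation, let $\rho$ be the half-sum of the positive roots, and put $L=(\rho,\varpi,\rho)$.
By \cite{PRV}, $c(NL)$ is the dimension of the subspace of the zero weight space of $V_G(N\varpi)$ killed by $e_1^{N+1}$ and $e_2^{N+1}$.
These operators kill the whole zero weight space, which has dimension $1$ for $N=1$ and dimension $2$ for $N=2$.
So $c(L)=1$ and $c(2L)=2$.

For larger $n$, use the subdiagram of type $B_2=C_2$.
Extend $\lambda$ and $\mu$ by zero on the other nodes, and keep the same $\beta$.
Then $\nu$ is still dominant, and the multiplicities do not change.
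\end{example}

\begin{example}[$D_n$, $n\geq4$]
Let $\lambda=\mu=\nu$ be the highest root.
It is a fundamental weight, so $c(L)=1$.
On triples $(x,y,z)$ of elements of the minimal nilpotent orbit, consider the invariants
\[(x,[y,z])^2\qquad\text{and}\qquad(x,y)(y,z)(z,x),\]
where $(-,-)$ is the Killing form.
Both are nonzero and have degree $2$ in each variable.
At root vectors $(e_\alpha,e_{\alpha'},e_{-\alpha-\alpha'})$ only the second one vanishes.
So $c(2L)\geq2$.
\end{example}

\begin{example}[$G_2$]
Let $L_0=(\varpi_1,\varpi_2,\varpi_2)$, where $\varpi_2$ is the highest root.
Magnuson and McAllister \cite{MM} computed the quasi-polynomial $c(NL_0)$.
Their formula gives $c(2L_0)=c(4L_0)=1$ and $c(6L_0)=2$.
So we can take $L=2L_0$.
\end{example}

\end{document}
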